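# The derived category of 1-motives without inverting the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri-Viale and Kahn embedded the derived category of Deligne 1-motives over a perfect field into the derived category of étale sheaves with transfers, after inverting the characteristic $p$. We prove that the embedding holds with integer coefficients. It extends to 1-motives with unipotent part and to the derived category of all commutative algebraic groups, reduced or not. We also lift the derived Albanese functor to integer coefficients. Resolution of singularities is not used.

## 1. Introduction

Throughout, $k$ is a perfect field of characteristic $p>0$, and all group schemes are commutative. Let $\mathcal S$ be Voevodsky's abelian category of étale sheaves with transfers on smooth $k$-schemes, with coefficients in $\mathbb Z$.

A *Deligne 1-motive* is a complex $[L\to G]$ in degrees $0,1$, with $L$ a lattice and $G$ semiabelian. These form a category $\mathcal M_1$. Allowing any smooth connected algebraic group $G$ gives a larger category $\mathcal M_1^a$.

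A bounded complex of such objects has a total complex in $\mathcal S$. We define $D^b(\mathcal M_1)$ and $D^b(\mathcal M_1^a)$ as the quotients of the bounded homotopy categories by the complexes whose total complex is acyclic. This is the definition of [BK1, §§1.4–1.5], with $p$ not inverted. We obtain functors $\operatorname{Tot}$ to $D(\mathcal S)$.

### Previous results

Voevodsky [V] stated, and Orgogozo [O] proved, that $\operatorname{Tot}$ is fully faithful on $D^b(\mathcal M_1)$ with rational coefficients.

Barbieri-Viale and Kahn ([BK1, Theorem 2.1.2], [BK2]) proved that $M\mapsto\operatorname{Tot}(M)[1/p]$ identifies $D^b(\mathcal M_1[1/p])$ with the thick subcategory of $DM^{\rm eff}_{\text{ét}}\subset D(\mathcal S)$ generated by smooth curves. They also constructed a functor
$$\operatorname{LAlb}:DM^{\rm eff}_{\rm gm}(k)\to D^b(\mathcal M_1[1/p]).$$
It is left adjoint to $\operatorname{Tot}$ rationally, but not integrally; on this point [BK2, §0.4] corrects [BK1, (0.1)].

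Later work treats non-compact motives (Ayoub and Barbieri-Viale [AB]) and more general bases (Pepin Lehalleur [PL], Ruimy [R]). In these works the comparison with 1-motives inverts the residue characteristics. Binda, Merici and Saito [BMS] included unipotent groups, in characteristic zero and with rational coefficients. Bertapelle [Be] constructed integral abelian categories of 1-motives with torsion and of fppf 1-motivic sheaves, and compared them with each other without passing through Voevodsky's categories.

To my knowledge, no embedding theorem retaining the $p$-torsion was known. Barbieri-Viale and Kahn express the hope for statements integral at $p$ in [BK1, §1.4]. In the introductions of both [BK1] and [BK2] they write that an attempt in their étale setting "seems doomed to failure".

### New results

The category $DM^{\rm eff}_{\text{ét}}$ is $\mathbb Z[1/p]$-linear, so an integral statement needs a larger target. We show that its ambient category $D(\mathcal S)$ suffices.

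**Theorem A.** *The functor $\operatorname{Tot}:D^b(\mathcal M_1)\to D(\mathcal S)$ is fully faithful. Its essential image $\mathcal T$ is the thick subcategory generated by the Suslin complexes $C_*(X)$ of smooth curves $X$.*

Inverting $p$ recovers the theorem of Barbieri-Viale and Kahn; see (7.1).

**Theorem B.** *The functor $\operatorname{Tot}:D^b(\mathcal M^a_1)\to D(\mathcal S)$ is fully faithful. Let $\mathcal C$ be the abelian category of all commutative $k$-group schemes of finite type. Resolution by smooth groups defines a fully faithful functor $D^b(\mathcal C)\to D(\mathcal S)$. In particular, for smooth $G,H\in\mathcal C$ and all $i$,*
$$\operatorname{Ext}^i_{\mathcal C}(G,H)\cong\operatorname{Ext}^i_{\mathcal S}(G,H).$$

Transfers are essential here. Without them, Breen's computation [Br] shows that $\operatorname{Ext}^i(\mathbb G_a,\mathbb G_a)\ne0$ for infinitely many $i$. With them, these groups vanish for $i\ge2$.

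**Theorem C.**

1. *The functor $\mathbb D=R\mathcal Hom(-,\mathbb G_m[-1])$ preserves $\mathcal T$, and $\mathrm{id}\to\mathbb D\mathbb D$ is an isomorphism on $\mathcal T$.*
2. *There are a triangulated functor $\operatorname{LAlb}:DM^{\rm eff}_{\rm gm}(k)\to D^b(\mathcal M_1)$ and a natural map $M_{\text{ét}}\to\operatorname{Tot}\operatorname{LAlb}(M)$, where $M_{\text{ét}}$ is the étale sheafification of the motivic complex $M$. After inverting $p$, they become those of Barbieri-Viale and Kahn.*
3. *For $X$ smooth, consider the induced map*
$$\operatorname{Hom}(\operatorname{LAlb}(X),N[i])\to H^i_{\text{ét}}(X,\operatorname{Tot}N).$$
*If $X$ is a projective curve, it is bijective for all $N$ and $i$. For every $X$, it is bijective when $i\le1$ and $N$ is a group of multiplicative type, such as $\mu_{p^n}$, viewed as a two-term complex of tori.*

### Method

The main step is Theorem 4.1: the sheaf of invertible rational functions on a curve has no Ext groups, with transfers, into any smooth group. We first contract this sheaf without transfers, using homotopies parametrised by $\mathbb P^1$. Proposition 3.1 then shows that such a contraction also controls Ext groups with transfers.

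Several ideas come from elsewhere. Contractibility of spaces of rational maps is due to Gaitsgory [Ga]. Related statements without transfers appear in Campbell–Hayash [CH] and in Mathew's proof of Breen's theorem on the perfect site [M, Appendix A]. The use of $\mathbb P^1$-homotopies and $\mathbb G_m$-equivariant scaling follows Annala–Hoyois–Iwasa [AHI]. Removing transfers by the h-topology goes back to Suslin–Voevodsky [SV].

## 2. Preliminaries

### Sheaves

Let $Sm$ be the category of smooth separated $k$-schemes of finite type, and let $\mathcal A$ be the category of abelian étale sheaves on it. Cohomology is étale unless otherwise stated. For a sheaf of sets $X$, write $\mathbb Z(X)$ for the free abelian sheaf on $X$. For a simplicial sheaf, $\mathbb Z(X)$ denotes the associated complex.

We use the following formalism [CD, §2]. The forgetful functor $o:D(\mathcal S)\to D(\mathcal A)$ is $t$-exact and conservative, and it commutes with direct sums. It has a symmetric monoidal left adjoint $\lambda$, with $\lambda\mathbb Z(X)=\mathbb Z_{tr}(X)$. Thus
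$$\operatorname{Hom}(\mathbb Z_{tr}(X),H[i])=H^i(X,H).$$
For $f:X\to\operatorname{Spec}k$ smooth, put $Rf_*H=R\mathcal Hom(\mathbb Z_{tr}(X),H)$.

For a finite extension $k'/k$, base change $\pi^*$ has Weil restriction $\pi_*$ as an exact left and right adjoint. So a class in $\operatorname{Ext}^i_{\mathcal S}(G,H)$ vanishes over $k'$ exactly when its pullback along the trace $\pi_*\pi^*G\to G$ vanishes. If $G$ is a smooth group, the trace is smooth and surjective.

**Lemma 2.1.** *Let $c$ be a finite correspondence from a smooth connected scheme $U$ to a smooth scheme $X$. There is an alteration $U'\to U$, with $U'$ smooth, such that $c|_{U'}$ is an integral combination of morphisms.*

*Consequently, let $M'$ be a presheaf with transfers for which $M'(U)\to M'(U')$ is injective for all such alterations. Then every morphism of presheaves from a presheaf with transfers to $M'$ respects transfers.*

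*Proof.* Choose a finite normal extension of $k(U)$ containing the function fields of the components of $c$. Normalise $U$ in it, and take a smooth alteration $U'$ of the result [dJ]. Every component of $c|_{U'}$ is finite and birational over the normal scheme $U'$, hence is a graph. Compatibility of a morphism with $c^*$ can be checked after pullback to $U'$, which gives the second statement. ∎

The injectivity hypothesis holds for smooth group schemes and for $\mathbb Z_{tr}(X)$.

### Groups

Let $\mathcal E$ be the category of smooth $k$-group schemes $G$ such that $\pi_0(G)(\bar k)$ is finitely generated. Let $\mathcal E^{ft}$ be the full subcategory of groups of finite type, and $\mathcal E^{sa}$ that of groups with semiabelian identity component. We call a smooth surjective homomorphism a *cover*.

These groups have transfers [BK1, Lemma 1.3.2]. By Lemma 2.1 the transfers are unique, and $\mathcal E$ is a full subcategory of $\mathcal S$.

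An extension in $\mathcal A$ of $G$ by $H$, with $G,H\in\mathcal E$, is an $H$-torsor over $G$. It is therefore a smooth separated group algebraic space over a field, hence a scheme. So each of our three categories is closed under extensions in $\mathcal S$, and
$$\operatorname{Ext}^1_{\mathcal E}(G,H)=\operatorname{Ext}^1_{\mathcal S}(G,H)=\operatorname{Ext}^1_{\mathcal A}(G,H).\tag{2.1}$$

Thus all three are idempotent complete exact categories. A homomorphism in one of them is an epimorphism in $\mathcal S$ exactly when it is a cover, and its kernel then lies in the same category. It follows that a bounded complex in one of them is acyclic in the exact category if and only if it is acyclic in $\mathcal S$.

Every affine object of $\mathcal C$ embeds in a smooth connected affine group, for example in the unit group of a finite-dimensional commutative algebra. Every object of $\mathcal C$ is an extension of a smooth group by a finite one, so by pushout it embeds in a smooth group. Quotients of smooth groups are smooth. The resolution theorem (the dual of [BK1, Proposition A.1.2]) therefore gives
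$$D^b(\mathcal E^{ft})\simeq D^b(\mathcal C).\tag{2.2}$$
We always regard a non-reduced group as a complex by means of (2.2). For example,
$$\alpha_p=[\mathbb G_a\xrightarrow{F}\mathbb G_a],\qquad \mu_p=[\mathbb G_m\xrightarrow{p}\mathbb G_m],\qquad \mathbb Z/p\simeq[\mathbb G_a\xrightarrow{F-1}\mathbb G_a],$$
where $F(x)=x^p$.

Write $H/p$ for the cone of multiplication by $p$ on $H$. Taking the kernels and cokernels of $p$ on $H^0$ and on $\pi_0(H)$ gives the following.

**Lemma 2.2.** *For $H\in\mathcal E$, the object $H/p$ is an iterated extension of objects $N_0$ and $N_1[1]$, where the $N_j\in\mathcal C$ are affine and killed by $p$, and $N_0$ is smooth. This holds in $D^b(\mathcal E)$, and in $D^b(\mathcal E^{ft})$ if $H$ is of finite type. After a finite extension of $k$, each $N_0$ is an iterated extension of copies of $\mathbb G_a$ and $\mathbb Z/p$, and each $N_1$ is an iterated extension of copies of $\mathbb G_a$, $\mathbb Z/p$, $\alpha_p$ and $\mu_p$.* ∎

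Finally, let $\gamma$ be the inverse Cartier operator. We have $d\mathcal O\cong\mathbb G_a/F\mathbb G_a$, and the following sequence is exact in $\mathcal A$ [I, Chapter 0, §2]:
$$0\to\mathbb G_m/p\xrightarrow{d\log}\Omega^1\xrightarrow{\gamma-1}\Omega^1/d\mathcal O\to0.\tag{2.3}$$

## 3. Contractions and transfers

Let $T=\ker(\mathbb Z(\mathbb P^1)\to\mathbb Z)$, and let $\delta=[0]-[\infty]:\mathbb Z\to T$. Call a morphism $K\to K'$ in $D(\mathcal A)$ *$\mathbb P^1$-null* if it factors through $\delta\otimes1:K\to T\otimes K$.

Let $\mathcal N\subset D(\mathcal A)$ be the localising subcategory generated by the homotopy colimits of sequences $K_0\to K_1\to\cdots$ of $\mathbb P^1$-null morphisms. It is a tensor ideal. Call an object $H$ of $D(\mathcal S)$ *local* if $\operatorname{Hom}(N,oH)=0$ for all $N\in\mathcal N$. Local objects form a triangulated subcategory.

**Proposition 3.1.** *Let $K\in D^-(\mathcal S)$ satisfy $oK\in\mathcal N$. Then $R\mathcal Hom(K,H)=0$ for every local $H\in D^+(\mathcal S)$.*

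*Proof.* Since $o\lambda$ is lax monoidal, for each $M\in D(\mathcal A)$ the map $o\lambda(\delta\otimes1_M)$ factors as
$$o\lambda M\xrightarrow{\delta\otimes1}T\otimes o\lambda M\to o\lambda(T\otimes M).$$
So $o\lambda$ preserves $\mathbb P^1$-null morphisms. It also preserves triangles and direct sums, hence it preserves $\mathcal N$.

Suppose $K\in D^{\le m}$, and let $K'$ be the cone of the counit $\lambda oK\to K$. Then $oK'\in\mathcal N$. The source of the counit lies in $D^{\le m}$. The counit is surjective on cohomology sheaves, because it acquires a section after applying $o$. Hence $K'\in D^{\le m-1}$.

By adjunction, $\operatorname{Hom}(\lambda oK,H[i])=0$ for all $i$. So
$$\operatorname{Hom}(K,H[i])\cong\operatorname{Hom}(K',H[i]).$$
Iterating, and using that $H$ is bounded below, shows that this group is zero.

For $U\in Sm$, the object $R\mathcal Hom(\mathbb Z_{tr}(U),H)$ is bounded below, and it is local because $\mathcal N$ is an ideal. Applying the above to it gives the internal statement. ∎

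**Proposition 3.2.** *For every $H\in\mathcal E$, both $H$ and $H[1/p]$ are local.*

*Proof.* The group $H$ has a filtration whose quotients are smooth connected unipotent, semiabelian, or étale. Inverting $p$ kills the first kind. The other two kinds are homotopy invariant, and a homotopy invariant étale sheaf of $\mathbb Z[1/p]$-modules with transfers has $\mathbb A^1$-invariant cohomology [BK1, Lemma D.1.3]. So $H[1/p]$ is $\mathbb A^1$-local.

The points $0$ and $\infty$ lie in $\mathbb P^1\setminus\{1\}\cong\mathbb A^1$. Hence a $\mathbb P^1$-null morphism induces zero on $\operatorname{Hom}(-,oH[1/p][i])$. By the Milnor exact sequence, $H[1/p]$ is local.

Let $Q$ be the cone of $H\to H[1/p]$, and let $\Phi=R\mathcal Hom(T,-)$ on $D(\mathcal A)$. A composite of two $\mathbb P^1$-null morphisms starting at $K$ factors through $T\otimes T\otimes K$. So $Q$, and hence $H$, is local provided that $\Phi^2Q=0$.

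Coherent cohomology of $\mathbb P^1$ gives $\Phi\mathbb G_a=0$ and $\Phi\Omega^1\cong\mathbb G_a[-1]$. By (2.3), $\Phi^2(\mathbb G_m/p)=0$. Lemma 2.2 now gives $\Phi^2(H/p)=0$, since this can be checked after a finite extension of $k$. Thus $p$ is invertible on $\Phi^2H$. Étale cohomology commutes with filtered colimits of sheaves, so
$$\Phi^2H\cong(\Phi^2H)[1/p]\cong\Phi^2(H[1/p]).$$
Therefore $\Phi^2Q=0$. ∎

## 4. Rational functions on a curve

Let $f:C\to\operatorname{Spec}k$ be a smooth projective connected curve of genus $g$ with a rational point $x$. Its Picard scheme is $\operatorname{Pic}_C=\mathbb Z\times J$.

The group $\mathbb Z_{tr}(C)(U)$ consists of the divisors on $U\times C$ whose support is finite over $U$. Put
$$\mathcal R(U)=\varinjlim_Z\ \mathbb G_m\big((U\times C)\setminus Z\big),$$
where $Z$ runs over the closed subsets of $U\times C$ that are finite over $U$. This is the sheaf of rational functions whose divisor lies in $\mathbb Z_{tr}(C)$.

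The sheaf $\mathcal R$ inherits transfers from $\mathbb G_m$. Indeed, let $c$ be a finite correspondence from $U'$ to $U$ with support $W$. The image $Z'$ of $W\times_UZ$ in $U'\times C$ is finite over $U'$, and $c\times1_C$ restricts to a finite correspondence from the complement of $Z'$ to the complement of $Z$.

By Lemma 2.1, the usual exact sequence
$$0\to\mathbb G_m\to\mathcal R\xrightarrow{\rm div}\mathbb Z_{tr}(C)\to\operatorname{Pic}_C\to0$$
is a sequence in $\mathcal S$. Let $P_C=[\mathcal R\to\mathbb Z_{tr}(C)]$, in degrees $-1,0$.

Let $\mathcal R_x\subset\mathcal R$ be the subsheaf with transfers of functions that are regular and equal to $1$ along $U\times x$. Locally on $U$, every line bundle on $U\times C$ is represented by a divisor that is finite over $U$ and disjoint from $U\times x$. So the subcomplex $[\mathcal R_x\to\mathbb Z_{tr}(C\setminus x)]$ of $P_C$ maps quasi-isomorphically to $\operatorname{Pic}_C$. Hence
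$$P_C\simeq\operatorname{Pic}_C\oplus\,\mathbb G_m[1]=\mathbb Z\oplus J\oplus\mathbb G_m[1].\tag{4.1}$$

**Theorem 4.1.** *We have $o\mathcal R\in\mathcal N$. Consequently, for every local $H\in D^+(\mathcal S)$, the map $\mathbb Z_{tr}(C)\to P_C$ induces an isomorphism*
$$R\mathcal Hom(P_C,H)\cong Rf_*H.$$

*Proof.* By Proposition 3.1 it suffices to prove the first statement. We work without transfers.

View $J(U)$ as the group of line bundles $L$ on $U\times C$ of relative degree zero, trivialised along $U\times x$. For $n\ge2g$, the pairs $(L,s)$ with $s\in\Gamma(U\times C,L(nx))$ form a vector bundle $V_n$ over $J$. It is a subbundle of $V_{n+1}$ with trivial rank one quotient. Let $V_n^\times$ be the complement of the zero section, and form the sheaves
$$V=\bigcup_nV_n,\qquad V^\times=\bigcup_nV_n^\times.$$
The group $\mathbb G_m$ acts on $V$ by scaling $s$, and we let it act trivially on $J$. For a sheaf $X$ with a $\mathbb G_m$-action, let $X_h$ be the simplicial Borel construction $[n]\mapsto\mathbb G_m^n\times X$.

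Call a map of simplicial sheaves an *equivalence* if the cone of the induced map on $\mathbb Z(-)$ lies in $\mathcal N$. Equivalences are stable under finite products, because $\mathcal N$ is an ideal. A map of bisimplicial sheaves that is an equivalence in each degree induces an equivalence on diagonals, because $\mathcal N$ is localising.

*Step 1: $V^\times_h\to V_h$ is an equivalence.* It suffices to show that $\mathbb Z(V)/\mathbb Z(V^\times)\in\mathcal N$. By Mayer–Vietoris for a finite open cover of $J$, we may restrict to an affine open $W\subset J$ on which $V_{2g}$ is trivial. Over $W$, all the $V_n$ can be trivialised compatibly.

Put $Y=\mathbb Z(\mathbb A^1)/\mathbb Z(\mathbb A^1\setminus0)$. Its stalks are free, and $Y^{\otimes m}=\mathbb Z(\mathbb A^m)/\mathbb Z(\mathbb A^m\setminus0)$. So the sheaf in question is
$$\mathbb Z(W)\otimes\varinjlim_mY^{\otimes m},$$
with transition maps induced by $[0]:\mathbb Z\to Y$. By excision, $Y=\mathbb Z(\mathbb P^1)/\mathbb Z(\mathbb P^1\setminus0)$, so $[0]$ factors through $\delta$. The transition maps are therefore $\mathbb P^1$-null.

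*Step 2: $V_h\to J_h$ is an equivalence.* Let $e$ be the idempotent of $\mathbb Z(V_h)$ given by the projection to $J$ followed by the zero section. Consider the simplicial map
$$(\mathbb A^2\setminus0)_h\times V_h\to V_h$$
that multiplies the $\mathbb G_m$-coordinates and sends $((a,b),v)$ to $bv$.

Since $\mathbb A^2\setminus0\to\mathbb P^1$ is a $\mathbb G_m$-torsor, $\mathbb Z((\mathbb A^2\setminus0)_h)\simeq\mathbb Z(\mathbb P^1)$. We obtain a map
$$\mathbb Z(\mathbb P^1)\otimes\mathbb Z(V_h)\to\mathbb Z(V_h)$$
that restricts to the identity at $0=(0:1)$ and to $e$ at $\infty=(1:0)$. Thus $1-e$ is $\mathbb P^1$-null. Its image is the homotopy colimit of the sequence with all transition maps $1-e$, so it lies in $\mathcal N$. This image is the complement of $\mathbb Z(J_h)$ in $\mathbb Z(V_h)$.

*Step 3: group completion.* Tensor product makes $V^\times$ a sheaf of commutative monoids, since the geometric fibres of $U\times C\to U$ are integral. Its group completion is the sheaf of pairs $(L,s)$, where $s$ is a rational section of $L$ whose divisor is finite over $U$. To see this, write such a divisor as a difference of effective ones; each of these comes locally from a section of $V^\times$. Hence there is an exact sequence
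$$0\to\mathcal R\to(V^\times)^{gp}\to J\to0.\tag{4.2}$$

Put $P=V^\times_h$ and $Q=J_h$. These are simplicial sheaves of commutative monoids, and $Q$ is a group. By Steps 1 and 2, the homomorphism $P\to Q$ is an equivalence. So is the map of classifying objects $BP\to BQ$.

For a commutative monoid $M$, the map $BM\to BM^{gp}$ is a homology isomorphism. Indeed, $H_*(BM)=\operatorname{Tor}_*^{\mathbb Z[M]}(\mathbb Z,\mathbb Z)$, and $\mathbb Z[M^{gp}]$ is a localisation of $\mathbb Z[M]$. Applying this to stalks, degree by degree, shows that $BP^{gp}\to BQ$ is an equivalence.

The Breen–Deligne theorem [Sc, Theorem 4.5] gives a functorial left resolution of any abelian group $A$ whose terms are finite sums of groups $\mathbb Z[A^r]$. Apply it degreewise to $BP^{gp}\to BQ$. All powers of this map are equivalences. So when the map itself is viewed as a map of complexes of abelian sheaves, its cone lies in $\mathcal N$.

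As a map of complexes it is $P^{gp}[1]\to Q[1]$. By (4.2), $P^{gp}\to Q$ is surjective, and its kernel is the constant simplicial sheaf $\mathcal R$. So the cone is $\mathcal R[2]$. ∎

Combining Theorem 4.1 with Proposition 3.2 and (4.1) gives:

**Corollary 4.2.** *For $H\in\mathcal E$, pullback along $\mathbb Z_{tr}(C)\to\operatorname{Pic}_C$ is an injection*
$$\operatorname{Ext}^i_{\mathcal S}(\operatorname{Pic}_C,H)\hookrightarrow H^i(C,H).$$
*Also, $\operatorname{Ext}^i_{\mathcal S}(\mathbb G_m,H)$ is a direct summand of $H^{i+1}(\mathbb P^1,H)$. Both statements are compatible with finite extensions of $k$.* ∎

## 5. The additive group

This section is needed only for Theorem B.

**Proposition 5.1.** *If $H=\mathbb G_a$ or $H=\mathbb G_m$, then $\operatorname{Ext}^i_{\mathcal S}(\mathbb G_a,H)=0$ for $i\ge2$.*

*Proof.* Put $E^i_{\mathcal S}=\operatorname{Ext}^i_{\mathcal S}(\mathbb G_a,H)$, and define $E^i_{\mathcal A}$ similarly. Let $F^*$ denote precomposition with $F$.

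*Step 1: $F^*$ is surjective on $E^i_{\mathcal S}$ for $i\ge2$.* It suffices to show that $\operatorname{Hom}(\alpha_p,H[i])=0$ in $D(\mathcal S)$.

Take a supersingular elliptic curve $E_0$ defined over $\mathbb F_p$. Its Frobenius has kernel $\alpha_p$, so $\alpha_p\simeq[E_0\to E_0]$ by (2.2). The groups $H^j((E_0)_{\bar k},H)$ vanish for $j\ge2$. By Corollary 4.2, every morphism $\alpha_p\to H[i]$ vanishes over some finite extension $k'$.

The trace $\pi_*\pi^*\alpha_p\to\alpha_p$ has a section, given by multiplication by an element of $k'$ of trace $1$. So the morphism already vanishes over $k$.

Now put $K=\varinjlim(\mathbb G_a\xrightarrow F\mathbb G_a\xrightarrow F\cdots)$. In both $\mathcal S$ and $\mathcal A$ we have Milnor sequences, with limits taken along $F^*$:
$$0\to{\varprojlim}^1E^{i-1}\to\operatorname{Ext}^i(K,H)\to\varprojlim E^i\to0.\tag{5.1}$$
By Step 1, it remains to prove that $\varprojlim E^i_{\mathcal S}=0$ for $i\ge2$.

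*Step 2: the endomorphism $x\mapsto x^p$ of $H$ acts bijectively on $\operatorname{Ext}^i(K,H)$, in both categories.* Since $k$ is perfect, $X\mapsto X^{(p)}$ is an autoequivalence of $Sm$ and of the category of finite correspondences.

Relative Frobenius is natural for correspondences. Indeed, the maps $c\mapsto F_X\circ c$ and $c\mapsto c^{(p)}\circ F_U$ are natural in $U\in Sm$ and agree on morphisms $U\to X$, so they agree by Lemma 2.1.

In both categories we thus have an autoequivalence $M^{(p)}(X)=M(X^{(1/p)})$ and a natural map $\mathrm{Fr}_M:M\to M^{(p)}$. For $\xi:K\to H[i]$, naturality gives
$$\mathrm{Fr}_H\circ\xi=\xi^{(p)}\circ\mathrm{Fr}_K.$$
The map $\mathrm{Fr}_K$ is an isomorphism. Under $H^{(p)}\cong H$, the map $\mathrm{Fr}_H$ is $x\mapsto x^p$. This proves the claim.

For $H=\mathbb G_m$, this endomorphism is multiplication by $p$, whereas $pK=0$. So $\operatorname{Ext}^i_{\mathcal S}(K,\mathbb G_m)=0$, and (5.1) finishes this case. From now on, $H=\mathbb G_a$.

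*Step 3: $\operatorname{Ext}^i_{\mathcal S}(K,\mathbb G_a)\to\operatorname{Ext}^i_{\mathcal A}(K,\mathbb G_a)$ is bijective.* Let $\widetilde H=R\varprojlim_F\mathbb G_a\in D(\mathcal S)$. The right adjoint $o$ preserves this homotopy limit. By Step 2, we may replace the target $\mathbb G_a$ by $\widetilde H$ on both sides.

We claim that $X\mapsto R\varprojlim_FR\Gamma(X,\mathcal O)$ satisfies h-descent on $k$-schemes of finite type. It satisfies fppf descent. By [BhS, Theorem 2.9], it remains to check that it takes abstract blow-up squares over affine schemes to homotopy cartesian squares.

So let $Y\to\operatorname{Spec}A$ be proper, and an isomorphism outside $V(I)$. Put
$$K_m=\operatorname{fib}\big(I^m\to R\Gamma(Y,I^m\mathcal O_Y)\big).$$
We must show that $R\varprojlim_FK_1=0$.

By [EGA III, 3.3.2], the module $\bigoplus_mH^j(K_m)$ is finitely generated over the Rees algebra of $I$, say in degrees at most $m_0$, with $m_0\ge1$. It is supported on $V(I)$, so as an $A$-module it is killed by some $I^c$. For $m\ge m_0+c$, the image of the transition map $H^j(K_m)\to H^j(K_{m_0})$ is $I^{m-m_0}H^j(K_{m_0})=0$. The endomorphism $F^n$ of $K_1$ factors through $K_{p^n}$. Hence $F$ is nilpotent on each $H^j(K_1)$, which proves the claim.

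By [dJ], every $k$-scheme of finite type has an h-cover by smooth schemes. So $Sm$, with the induced topology, defines the h-topos. Let $j^*$ be the exact h-sheafification functor on $\mathcal A$. The claim shows that the bounded below complex $o\widetilde H$ lies in the image of $Rj_*$.

By Lemma 2.1, $j^*$ turns the inclusion $\mathbb Z(X)\to o\mathbb Z_{tr}(X)$ into an isomorphism. Therefore the map
$$\operatorname{Hom}_{D(\mathcal S)}(M,\widetilde H[i])\to\operatorname{Hom}_{D(\mathcal A)}(oM,o\widetilde H[i])$$
is bijective for $M=\mathbb Z_{tr}(X)$, both sides being $H^i(X,\widetilde H)$. The objects $M$ for which it is bijective for all $i$ form a localising subcategory. So it is bijective for every $M$, and in particular for $K$.

*Step 4: conclusion.* Breen's theorem ([Br]; see also [FLS]) computes the self-extensions of $\mathbb G_a$ among sheaves of $\mathbb F_p$-vector spaces. They vanish in odd degrees and have $k$-dimension $v_p(j)+1$ in degree $2j>0$. These groups are computed from the cohomology of affine spaces, so they are the same on $Sm$ as on the fppf site.

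The complex $\mathbb G_a\otimes^L\mathbb F_p$ has cohomology $\mathbb G_a$ in degrees $-1$ and $0$. It follows that $E^i_{\mathcal A}$ is finite-dimensional over $k$ for $i\ge2$.

The Breen–Deligne resolution computes $E^i_{\mathcal A}$ by a complex of sums of polynomial rings, graded by polynomial degree. Its degree zero part is the corresponding complex for the zero group, so it is acyclic. The operator $F^*$ multiplies degrees by $p$. Hence $F^*$ is nilpotent on $E^i_{\mathcal A}$ for $i\ge2$.

Compare the two sequences (5.1) for $i\ge2$. The middle map is bijective by Step 3, and $\varprojlim E^i_{\mathcal A}=0$. The map ${\varprojlim}^1E^{i-1}_{\mathcal S}\to{\varprojlim}^1E^{i-1}_{\mathcal A}$ is surjective: for $i=2$ by (2.1), and for $i\ge3$ because its target is zero. Hence $\varprojlim E^i_{\mathcal S}=0$. ∎

## 6. Proofs of Theorems A and B

### Killing classes by covers

**Lemma 6.1.** *Let $G\in\mathcal E$ be an étale group, an abelian variety, or a torus. Let $H\in\mathcal E$ and $i\ge2$. Every $\xi\in\operatorname{Ext}^i_{\mathcal S}(G,H)$ is killed by a cover $G'\to G$ with $G'$ of the same kind. If $G$ is finite, $G'$ can be taken finite.*

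*Proof.* Using Weil restriction and the trace, we may extend $k$ finitely whenever we wish.

*Étale groups.* We may assume that $G$ is $\mathbb Z$ or $\mathbb Z/n$. The classes in $\operatorname{Ext}^j_{\mathcal S}(\mathbb Z,H)=H^j(k,H)$, for $j\ge1$, vanish over finite extensions. So $\xi$ does too.

For the other cases we use the following fact.

$(*)$ If $C$ is a smooth projective connected curve and $j\ge2$, every class in $H^j(C,H)$ is killed by a finite generically étale morphism $C'\to C$ of such curves.

To see this, let $\widetilde C$ be the normalisation of $C$ in a separable closure of $k(C)$. It is the limit of the curves $C'$, which are smooth because $k$ is perfect. Its local rings are normal with separably closed fraction field, hence strictly henselian. Its étale cohomology is therefore Zariski cohomology, which vanishes above degree $1$. Passing to the limit gives $(*)$.

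*Abelian varieties.* Choose finitely many maps $g_r:C_r\to G$ from smooth projective curves such that
$$H^0(G,\Omega^1)\to\bigoplus_rH^0(C_r,\Omega^1)$$
is injective. For example, normalise the closures of the coordinate axes of a system of local parameters at the origin.

Replacing $C_r$ by a generically étale cover preserves this injectivity. By $(*)$, after extending $k$, we may therefore assume that each $C_r$ has a rational point and that $g_r^*\xi=0$ in $H^i(C_r,H)$.

The map $\mathbb Z_{tr}(C_r)\to G$ factors through $\operatorname{Pic}_{C_r}$, since $\operatorname{Hom}(\mathcal R,G)=0$. By Corollary 4.2, $\xi$ vanishes on $\operatorname{Pic}_{C_r}$, and hence on the Jacobian $J_r$. The homomorphism $\prod J_r\to G$ kills $\xi$. It is injective on invariant differentials, so it is a cover.

*Tori.* We may assume $G=\mathbb G_m$. We claim that $H^j(\mathbb P^1_{\bar k},H)$ is torsion prime to $p$ for $j\ge3$.

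It is torsion by $(*)$ and a transfer argument. Its $p$-torsion is a quotient of $H^{j-1}(\mathbb P^1_{\bar k},H/p)$. On $\mathbb P^1_{\bar k}$, the sheaves $\mathbb G_a$, $\mathbb Z/p$ and $\mathbb G_m$ have no cohomology in degrees $\ge2$. So the complexes $\alpha_p$ and $\mu_p$ have none in degrees $\ge3$. By Lemma 2.2, $H^{j-1}(\mathbb P^1_{\bar k},H/p)=0$, which proves the claim.

By Corollary 4.2, after extending $k$ we have $n\xi=0$ for some $n$ prime to $p$. The cover $n:\mathbb G_m\to\mathbb G_m$ then kills $\xi$. ∎

### Comparison of Ext groups

**Theorem 6.2.** *For $\mathcal F=\mathcal E^{sa}$, $\mathcal E^{ft}$ or $\mathcal E$, the functor $D^b(\mathcal F)\to D(\mathcal S)$ is fully faithful.*

*Proof.* We must show that the maps
$$\phi^i(G,H):\operatorname{Ext}^i_{\mathcal F}(G,H)\to\operatorname{Ext}^i_{\mathcal S}(G,H),\qquad G,H\in\mathcal F,$$
are bijective. This holds for $i\le1$ by §2.

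The left side is a Yoneda Ext group. Each of its classes in positive degree is killed by some cover of $G$, and also by some admissible monomorphism out of $H$. The long exact sequences therefore give the following for $i\ge2$.

(a) If $\phi^{i-1}(G,H')$ is bijective for all $H'$, or if $\phi^{i-1}(G',H)$ is bijective for all $G'$, then $\phi^i(G,H)$ is injective.

(b) Suppose that $\xi\in\operatorname{Ext}^i_{\mathcal S}(G,H)$ is killed by a cover in $\mathcal F$ with kernel $G''$, and that $\phi^{i-1}(G'',H)$ is surjective. Then $\xi$ lies in the image of $\phi^i(G,H)$.

*Step 1: $G^0$ is semiabelian and $H$ is arbitrary.* Let $\mathcal G$ be the class of $G\in\mathcal F$ such that $G^0$ is an abelian variety. Every $G\in\mathcal G$ has a cover $G^0\times\Gamma\to G$ with $\Gamma\in\mathcal F$ étale. Take for $\Gamma$ a finitely generated Galois-stable subgroup of $G(\bar k)$ that maps onto the component group. If the component group is killed by $n$, take the finite group $G(\bar k)[n]$.

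By Lemma 6.1, each class of degree at least $2$ on $G$ is killed by a cover with source in $\mathcal G$. The kernel of this cover also lies in $\mathcal G$. Induction on $i$, using (a) and (b), shows that $\phi^i(G,H)$ is bijective for all $G\in\mathcal G$ and all $H$.

The same argument applies to the class of groups whose identity component is a torus. The five lemma then covers all $G$ with $G^0$ semiabelian. This proves the theorem for $\mathcal E^{sa}$. From now on, $\mathcal F$ is $\mathcal E^{ft}$ or $\mathcal E$.

*Step 2: $G$ is arbitrary and $H$ is connected affine.* Fix $H$ and use induction on $i$, for all $G$ at once. Injectivity follows from (a).

Since $k$ is perfect, $G$ has a smooth connected unipotent subgroup $U$ such that $(G/U)^0$ is semiabelian. After a finite extension of $k$, the group $U$ is an iterated extension of copies of $\mathbb G_a$, and $H$ is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$. By Proposition 5.1, every class in $\operatorname{Ext}^i_{\mathcal S}(U,H)$ is killed by a trace cover. So $\phi^i(U,H)$ is surjective by (b).

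By Step 1, both $\phi^i(G/U,H)$ and $\phi^{i+1}(G/U,H)$ are bijective. The four lemma shows that $\phi^i(G,H)$ is surjective.

*Step 3: $G=\mathbb G_a$ and $H$ is arbitrary.* Every affine object of $\mathcal C$ has a two-term resolution by smooth connected affine groups. By Lemma 2.2 and Step 2, the comparison map is therefore bijective on $\operatorname{Hom}(\mathbb G_a,(H/p)[i])$.

Since $p$ kills $\mathbb G_a$, in both categories we have exact sequences
$$0\to\operatorname{Ext}^i(\mathbb G_a,H)\to\operatorname{Hom}(\mathbb G_a,(H/p)[i])\to\operatorname{Ext}^{i+1}(\mathbb G_a,H)\to0.$$
So for every $i$, the map $\phi^i(\mathbb G_a,H)$ is injective and $\phi^{i+1}(\mathbb G_a,H)$ is surjective.

Every $G$ is an iterated extension of groups treated in Steps 1 and 3. This finishes the proof. ∎

### From groups to 1-motives

**Lemma 6.3.** *The total complex gives equivalences $D^b(\mathcal M_1)\simeq D^b(\mathcal E^{sa})$ and $D^b(\mathcal M_1^a)\simeq D^b(\mathcal E)$.*

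*Proof.* The two proofs are the same. Let $\mathcal F$ be the target exact category. Let $\mathcal B\subset\mathcal F$ consist of the products $L\times G$ with $L$ a lattice and $G$ connected.

Every $E\in\mathcal F$ has a cover $E^0\times L\to E$, with $L$ a permutation lattice. The kernel is isomorphic to $\ker(L\to\pi_0E)$, which is a lattice. Resolving from right to left, and finishing with such a two-term resolution, we see that every bounded complex in $\mathcal F$ receives a quasi-isomorphism from a bounded complex in $\mathcal B$.

There are no nonzero maps from connected groups to lattices. Hence a complex with terms $L^n\times G^n$ is the total complex of a complex of 1-motives $[L^n\to G^{n+1}]$. This proves essential surjectivity. Moreover, a chain map that preserves both factors in every degree comes from a map of complexes of 1-motives.

Now let $u:B\to B'$ be any chain map of bounded complexes in $\mathcal B$. Its mapping cylinder has terms $B^n\oplus B^{n+1}\oplus B'^n$. The inclusions $j$ of $B$ and $j'$ of $B'$ into the cylinder preserve both factors. The map $j'$ is a homotopy equivalence, and $u=j'^{-1}j$ in the derived category. So $u$ lies in the image of $\operatorname{Tot}$.

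Every morphism in $D^b(\mathcal F)$ between such complexes is a fraction of such chain maps. So $\operatorname{Tot}$ is full. It is conservative by definition. A full conservative triangulated functor is faithful [BK1, Lemma A.1.1]. ∎

Theorem 6.2, Lemma 6.3 and (2.2) prove Theorem B and the full faithfulness in Theorem A.

### The essential image

The bounded derived category of an idempotent complete exact category is idempotent complete [BaS, Theorem 2.8]. So $\mathcal T$ is thick.

For a smooth connected curve $X$, the complex $C_*(X)$ has the following cohomology sheaves [V, Theorem 3.4.2]. In degree $0$ it has the relative Picard scheme of $(\bar X,\bar X\setminus X)$, where $\bar X$ is the smooth compactification. If $X$ is projective, in degree $-1$ it has the Weil restriction of $\mathbb G_m$ from the field of constants. There are no others. Hence $C_*(X)\in\mathcal T$.

Using $\mathbb A^1_{k'}$, $\mathbb P^1_{k'}$ and then other projective curves, we see that the thick subcategory generated by the $C_*(X)$ contains
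$$\pi_*\mathbb Z,\qquad\pi_*\mathbb G_m,\qquad\pi_*J.\tag{6.1}$$
Here $k'/k$ is any finite extension, and $J$ is the Jacobian of any pointed smooth projective connected $k'$-curve. Let $\mathcal T'$ be the thick subcategory generated by (6.1). It remains to show that $\mathcal E^{sa}\subset\mathcal T'$.

Permutation lattices thickly generate the bounded derived category of finitely generated Galois modules [BK1, Proposition 1.7.1], which is also the bounded derived category of lattices. So $\mathcal T'$ contains all étale groups in $\mathcal E^{sa}$. Applying the exact functor $L\mapsto L\otimes\mathbb G_m$ on lattices shows that it contains all tori, and hence all groups of multiplicative type. It also contains $\alpha_p\simeq[E_0\to E_0]$, where $E_0$ is a supersingular elliptic curve over $\mathbb F_p$.

Over a perfect field, every finite group scheme is an iterated extension of étale groups, groups of multiplicative type and copies of $\alpha_p$. So $\mathcal T'$ contains all finite group schemes.

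Finally, for every abelian variety $A$ there is an abelian variety $A'$ such that $A\times A'$ is isogenous to a product of varieties $\pi_*J$. The kernel of the isogeny lies in $\mathcal T'$, so $A\in\mathcal T'$. Thus $\mathcal T'=\mathcal T$, and Theorem A is proved. ∎

## 7. Proof of Theorem C

### Duality

We need the following statement including its $p$-primary part, so we give a proof.

**Lemma 7.1.** *For a smooth projective curve $f:C\to\operatorname{Spec}k$, the sheaves $R^if_*\mathbb G_m$ on $Sm$ vanish for $i\ge2$.*

*Proof.* We may assume that $k$ is algebraically closed and $C$ is connected. The sheaves are torsion, because $H^i(-,\mathbb G_m)$ is torsion on regular noetherian schemes for $i\ge2$.

*The case $i=2$.* Let $A$ be the henselisation of a smooth scheme at a closed point. By Gabber's theorem [Gab], a class in $H^2(C_A,\mathbb G_m)$ is represented by a Severi–Brauer scheme $Y\to C_A$. By Tsen's theorem, the special fibre of $Y$ is the bundle of lines in a vector bundle $\mathcal V$ on $C$. We may assume that $\mathcal V$ has rank at least $2$.

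Choose a line subbundle $L\subset\mathcal V$ of very negative degree. The corresponding section has normal bundle $\mathcal Hom(L,\mathcal V/L)$. This is a quotient of $\mathcal V\otimes L^{-1}$, so its $H^1$ vanishes. The scheme of sections of $Y\to C_A$ is therefore smooth over $A$ at this point. By Hensel's lemma $Y$ has a section, so the class is zero.

*The case $i\ge3$.* For a prime $\ell\ne p$, proper base change gives $R^if_*\mu_\ell=0$, so there is no $\ell$-torsion. To exclude $p$-torsion, we show that $R^jf_*(\mathbb G_m/p)=0$ for $j\ge2$.

The last two sheaves of (2.3) are coherent after Frobenius pushforward, so their $R^jf_*$ vanish for $j\ge2$. It remains to show that $\gamma-1$ is surjective on $R^1f_*$. Put $W=H^1(C,\mathcal O)$, and trivialise $H^1(C,\Omega^1)$ by the class of a point. Since $d:W\to H^1(C,\Omega^1)$ is zero, the Künneth formula identifies this map with
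$$(F\otimes\gamma-1)\oplus(F-1):\ (W\otimes\Omega^1)\oplus\mathcal O\to(W\otimes\Omega^1/d\mathcal O)\oplus\mathcal O.$$
The second component is surjective. The space $W$ has an $F$-stable flag such that each one-dimensional quotient either is killed by $F$ or has a basis fixed by $F$. On these quotients, the first component is either minus the projection or $\gamma-1$. Both are surjective. ∎

By Theorem 4.1 and (4.1), for a pointed curve $C$ we have
$$R\mathcal Hom(\mathbb Z\oplus J\oplus\mathbb G_m[1],\mathbb G_m)\cong Rf_*\mathbb G_m.$$
By Lemma 7.1, the right side has cohomology $\mathbb G_m$ in degree $0$, $\mathbb Z\times J$ in degree $1$, and nothing else. The cohomology sheaves of the three summands on the left are direct factors of these groups. Comparing identity components and component groups, first for $\mathbb P^1$ and then for $C$, gives
$$\mathbb D\mathbb Z\cong\mathbb G_m[-1],\qquad\mathbb D(\mathbb G_m[-1])\cong\mathbb Z,\qquad\mathbb D(J[-1])\cong J[-1].$$

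The functor $\mathbb D$ commutes with $\pi_*$. It therefore preserves the generators (6.1) up to shift, so it preserves $\mathcal T$.

Each generator $G$ has the form $\mathbb DG'$, and $\mathbb D\mathbb DG$ is abstractly isomorphic to $G$. The biduality map of an object $\mathbb DG'$ is always a split monomorphism. A split injective endomorphism of a lattice, a torus or an abelian variety is an isomorphism. So biduality holds on the generators, and hence on $\mathcal T$. This proves part 1.

We also record that, for $M,N\in\mathcal T$,
$$R\mathcal Hom(M,N)[1/p]\cong R\mathcal Hom(M[1/p],N[1/p]).\tag{7.1}$$
It suffices to check this for $M=\pi_*P_C$. Both $N$ and $N[1/p]$ are local by Proposition 3.2. So Theorem 4.1 reduces (7.1) to the isomorphism $(Rf_*N)[1/p]\cong Rf_*(N[1/p])$.

### The Albanese functor

**Lemma 7.2.** *For every smooth $f:X\to\operatorname{Spec}k$, the complex $\tau_{\le1}Rf_*\mathbb G_m$ lies in $\mathcal T$.*

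*Proof.* Weil restriction preserves $\mathcal T$, so we may assume that $X$ is geometrically connected. By Rosenlicht's lemma on units, $f_*\mathbb G_m$ is an extension of a lattice by $\mathbb G_m$. So it lies in $\mathcal E^{sa}$.

Let $A$ be the dual of the Albanese abelian variety of $X$. Pullback along the map from $X$ to its Albanese torsor gives a morphism $A\to R^1f_*\mathbb G_m$ in $\mathcal S$. It suffices to show that its kernel and cokernel become constant and finitely generated over $\bar k$, since they are then étale groups in $\mathcal E^{sa}$. So assume $k=\bar k$.

For $U$ smooth and connected, the classical theorem on divisorial correspondences [L, Chapter VI, §2] says that pullback gives an isomorphism
$$A(U)/A(k)\cong\operatorname{Pic}(X\times U)/(\operatorname{Pic}X+\operatorname{Pic}U).$$
Hence the kernel and cokernel in question are the constant sheaves on the kernel and cokernel of $A(k)\to\operatorname{Pic}X$.

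Let $\bar X$ be a normal compactification of $X$. The group $A(k)$ is the group of algebraically trivial classes in $\operatorname{Cl}(\bar X)$ [L, Chapter VI, §1], and the quotient is finitely generated [LN]. The map $\operatorname{Cl}(\bar X)\to\operatorname{Pic}X$ is surjective, with kernel generated by the finitely many boundary divisors. So the kernel and cokernel of $A(k)\to\operatorname{Pic}X$ are finitely generated. ∎

We now follow the double duality construction of [BK1, §5]. View $DM^{\rm eff}_{\rm gm}(k)$ inside the derived category of Nisnevich sheaves with transfers, and put
$$\operatorname{RPic}(M)=\big(R\mathcal Hom_{\rm Nis}(M,\mathbb G_m[-1])\big)_{\text{ét}}.$$
On smooth schemes, the Nisnevich cohomology of $\mathbb G_m$ is homotopy invariant, vanishes above degree $1$, and agrees with étale cohomology in degrees $0$ and $1$. So for $X$ smooth,
$$\operatorname{RPic}(X)=(\tau_{\le1}Rf_*\mathbb G_m)[-1].$$
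By Lemma 7.2 and the thickness of $\mathcal T$, the functor $\operatorname{RPic}$ takes values in $\mathcal T$. Define
$$\operatorname{LAlb}=\operatorname{Tot}^{-1}\circ\,\mathbb D\circ\operatorname{RPic}.$$

Sheafifying the evaluation map gives $M_{\text{ét}}\otimes\operatorname{RPic}(M)\to\mathbb G_m[-1]$, and hence the natural map $M_{\text{ét}}\to\operatorname{Tot}\operatorname{LAlb}(M)$. By (7.1), inverting $p$ gives exactly the functor and the map of [BK1, §§5.1–5.2]. This proves part 2.

For part 3, identify $D^b(\mathcal M_1)$ with $\mathcal T$. By part 1, the map in question is
$$\operatorname{Hom}\big(\mathbb DN,(\tau_{\le1}Rf_*\mathbb G_m)[i-1]\big)\to\operatorname{Hom}\big(\mathbb DN,(Rf_*\mathbb G_m)[i-1]\big).$$
If $X$ is a projective curve, it is bijective by Lemma 7.1.

If $N$ is of multiplicative type with character group $L$, resolving $L$ by lattices gives $\mathbb DN=L[-1]$. Since
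$$\operatorname{Hom}\big(L,(\tau_{\ge2}Rf_*\mathbb G_m)[j]\big)=0\quad\text{for }j\le1,$$
the map is bijective for $i\le1$. ∎
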